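\documentclass{amsart}
\usepackage[OT4]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Om{\Omega}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\begin{document}

\title{On removable sets for plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the closed sets in $\C^n$ that are removable for plurisubharmonic functions bounded from above. A set of measure zero is removable if and only if the Azukawa metric of its complement is locally bounded, and in the ball the matter is decided by $n$ pluricomplex Green functions. For sets of positive measure one more condition, imposed almost everywhere, is needed. No characterization by size is possible: there are removable sets of almost full measure, and totally disconnected sets of dimension $2n-2$ which are not removable.
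\end{abstract}

\maketitle

\section*{Introduction}
Consider a domain $\Om\subseteq\C^n$, $n\geq 2$, and a relatively closed, nowhere dense set $E\subseteq\Om$. If $U\subseteq\Om$ is open and $u$ is a plurisubharmonic function on $U\setminus E$, bounded above near each point of $U$, we put
$$u^*(z):=\limsup_{U\setminus E\ni\zeta\to z}u(\zeta),\qquad z\in U.$$
The set $E$ is called \textit{removable} if $u^*$ is plurisubharmonic for all such $U$ and $u$. This property is local and biholomorphically invariant. When $E$ has measure zero, $u^*$ is the only possible extension of $u$. The basic problem is to decide which sets are removable.

In one variable the removable sets are the polar ones or, equivalently, those which leave the Green function unchanged. In several variables there is instead a list of sufficient conditions. Lelong \cite{L} proved that closed polar subsets of $\mathbb R^{2n}$ are removable. Shiffman \cite{S} removed closed sets of vanishing $(2n-2)$-dimensional Hausdorff measure, with no bound on $u$. Further criteria are given in \cite{Ce, HP, HL}. Polarity is not necessary, however, and the optimality of such results is often unclear, see the discussion in \cite{DD2}.

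Much larger sets can be removed if more is asked of the function. Chirka \cite{Ch} did this for $C^1$ hypersurfaces, and in 2021 S.~Dinew and \.Z.~Dinew \cite{DD} confirmed a conjecture of his in the following strong form.

\begin{theorem}\label{DD}
A subharmonic function which is plurisubharmonic off a closed set of Lebesgue measure zero is plurisubharmonic.
\end{theorem}

The hypothesis here concerns the behavior of $u$ across $E$. We are not aware of an earlier condition on the set alone which is necessary and sufficient for removability when $n\geq2$. This paper provides one.

For a bounded open set $D$ and $p\in D$ let $\mathcal L_p(D)$ be the family of negative plurisubharmonic functions $v$ on $D$ with $v(z)\leq\log\Vert z-p\Vert+O(1)$ near $p$. The \textit{pluricomplex Green function} and the \textit{Azukawa metric} \cite{A} are
$$g_D(z,p):=\sup_{v\in\mathcal L_p(D)}v(z),\qquad A_D(p;X):=\limsup_{\lambda\to0}\frac{\exp g_D(p+\lambda X,p)}{|\lambda|}.$$
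Both are contracted by holomorphic maps, see \cite{JP}. We write $\D$ for the unit disc.

\begin{theorem}[Main Result]\label{main}
For a closed set $E$ of Lebesgue measure zero in a bounded domain $\Om$ the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is removable.
\item[(b)] $g_{\Om\setminus E}(z,p)=g_\Om(z,p)$ for all $z,p\in\Om\setminus E$.
\item[(c)] Each point of $E$ has a neighborhood $V$ and a constant $C$ such that $A_{\Om\setminus E}(p;X)\leq C\Vert X\Vert$ for all $p\in V\setminus E$ and $X\in\C^n$.
\item[(d)] For each compact $G\subset\Om$ there is a constant $C$ such that any distinct points $z,p\in G\setminus E$ lie on a holomorphic disc $f:\D\to\Om\setminus E$ with
$$f(0)=z,\qquad\prod_{f(\zeta)=p}|\zeta|\leq C\Vert z-p\Vert,$$
the preimages of $p$ being counted with multiplicity.
\end{itemize}
\end{theorem}

Condition (d) is purely geometric: the complement of $E$ must be quasiconvex, with analytic discs in the role of curves. The theorem also exhibits a gap. Deleting a null set either leaves the Azukawa metric unchanged or makes it blow up somewhere. Since any finite bound suffices, the criterion can be checked by crude means. It is enough that through almost every point there pass $n$ uniformly transversal discs avoiding $E$ (Corollary \ref{discs}). In this way we determine all removable products of planar compact sets (Theorem \ref{prod}).

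Removability being local, the next statement settles the problem for sets of arbitrary measure.

\begin{theorem}\label{general}
Let $E$ be closed and nowhere dense in a ball $B$, and put
$$M(z):=\limsup_{B\setminus E\ni p\to z}\ \sup_{X\neq0}\frac{A_{B\setminus E}(p;X)}{A_B(p;X)}.$$
Then the following are equivalent: $E$ is removable; $g_{B\setminus E}=g_B$ on $(B\setminus E)^2$; $M$ is finite at every point of $E$ and equals $1$ at almost every point of $E$.
\end{theorem}

In the plane a single Green function detects removability. In $\C^n$ the right number is $n$.

\begin{theorem}\label{poles}
Let $E$ be a closed set of measure zero in a ball $B$, and let $p_1,\dots,p_n\in B\setminus E$ be affinely independent over $\C$. Then $E$ is removable if and only if $g_{B\setminus E}(\cdot,p_j)=g_B(\cdot,p_j)$ on $B\setminus E$ for $j=1,\dots,n$. No choice of $n-1$ poles gives a sufficient condition.
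\end{theorem}

Finally we show that neither size nor topology can replace these criteria.

\begin{theorem}\label{size}\
\begin{itemize}
\item[(i)] Suppose that $E$ is closed in $\Om$ and that for each point of $E$ its $2n$ real coordinates and the number $1$ are linearly independent over $\mathbb Q$. Then $E$ is removable.
\item[(ii)] Suppose that $E\subset\Om$ is compact and can be covered by finitely many pairwise disjoint closed balls of arbitrarily small total volume. Then $E$ is removable.
\item[(iii)] There is a compact, totally disconnected set $E\subset\C^n$ of Hausdorff dimension $2n-2$, which projects injectively to the $z_1$-axis, and a continuous function on $\C^n$ which is plurisubharmonic off $E$ but not on $\C^n$.
\end{itemize}
In {\rm(i)} and {\rm(ii)} every plurisubharmonic function on $\Om\setminus E$, bounded or not, has a unique plurisubharmonic extension to $\Om$.
\end{theorem}

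By (i), there are domains of arbitrarily small volume from which every plurisubharmonic function extends to all of $\C^n$. In particular measure zero is not necessary in Theorem \ref{DD}.

The heart of the paper is the implication (c)$\Rightarrow$(a). Its new ingredient is Lemma \ref{key}, which turns a bound on the Azukawa metric into a uniformly elliptic inequality for $u^*$. This inequality then plays the part that subharmonicity plays in \cite{DD}, and we conclude by the Alexandrov-Bakelman-Pucci argument which \cite{DD} adapted from Caffarelli, Li, and Nirenberg \cite{CLN}. Condition (d) comes from Poletsky's disc formula.

\section{Proof of the main result}
We allow plurisubharmonic functions to be identically $-\infty$ on a component, and we write $z=(z_1,z')$. A $C^2$ function $\varphi$ \textit{touches $u$ from above} at $z_0$ if $\varphi\geq u$ near $z_0$ and $\varphi(z_0)=u(z_0)$. In this situation $L$ denotes the Levi form of $\varphi$ at $z_0$, and $\lambda_1\leq\dots\leq\lambda_n$ are its eigenvalues. The following criterion is standard (\cite{H}, Proposition 3.2.10$'$).

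\begin{lemma}\label{visc}
An upper semicontinuous function is plurisubharmonic if and only if $\lambda_1\geq0$ for every function touching it from above.
\end{lemma}

For $\kappa>0$ put $q_\kappa(z):=-|z_1|^2+\kappa\Vert z'\Vert^2$. Let $\xi$ be a unit vector, and take unitary coordinates centered at $z_0$ in which $\xi=(1,0,\dots,0)$. A \textit{$\kappa$-barrier} at $z_0$ in the direction $\xi$ is a plurisubharmonic function $w$ on $V\setminus E$, where $V$ is a neighborhood of $z_0$, such that
$$w\leq q_\kappa\quad\text{and}\quad w^*(z_0)=0.$$
Below $u$ is always a function as in the definition of removability.

\begin{lemma}\label{barrier}
Let $\varphi$ touch $u^*$ from above at $z_0$. If $L(\xi)<0$, then for some $\kappa$ there is a $\kappa$-barrier at $z_0$ in the direction $\xi$. If $\xi$ is an eigenvector for $\lambda_1<0$, then every $\kappa>0$ with $\kappa|\lambda_1|>\lambda_n$ will do.
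\end{lemma}

\begin{proof}
In both cases there is $\mu>0$ with $L<\mu q_\kappa$ away from the origin. Taylor's formula gives $\varphi=\re h+L+o(\Vert z\Vert^2)$ with a holomorphic polynomial $h$. Take $w=(u-\re h)/\mu$.
\end{proof}

A barrier obstructs analytic discs in the direction $\xi$. The next lemma measures the obstruction.

\begin{lemma}\label{key}
Assume that $\Om\subseteq B(z_0,R)$ and that $w$ is a $\kappa$-barrier at $z_0\in\Om$ in the direction $\xi$. Let $p_k\in\Om\setminus E$ satisfy $p_k\to z_0$ and $w(p_k)\to0$. If $0<\gamma<\sqrt{1+1/\kappa}$, then for all large $k$
$$A_{\Om\setminus E}(p_k;X)\geq\frac{\gamma}{R}\,|\langle X,\xi\rangle|,\qquad X\in\C^n.$$
\end{lemma}

\begin{proof}
After rescaling, with $w$ replaced by $w/R^2$, we have $z_0=0$, $R=1$ and $\xi=(1,0,\dots,0)$. Fix $\gamma'$ with $\gamma<\gamma'<\sqrt{1+1/\kappa}$. Choose $\rho>0$ so small that $\overline{B(0,\rho)}\subset V\cap\Om$ and $2\rho\gamma'\sqrt e<1$, and put $a:=1/(2\kappa\rho^2)$.

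For $\Vert z\Vert=\rho$ let $s:=(1+1/\kappa)|z_1|^2/\rho^2$. Then $2aq_\kappa(z)=1-s$, and so
$$|z_1|^2e^{2aq_\kappa(z)}=\frac{\rho^2}{1+1/\kappa}\,se^{1-s}\leq\frac{\rho^2}{1+1/\kappa}.$$
Thus $\gamma'|z_1|e^{aq_\kappa(z)}<\Vert z\Vert$ on this sphere. By continuity, if $p\in\Om\setminus E$ is close to $0$, then
\begin{equation}\label{glue}
\gamma'|z_1-p_1|\,e^{aq_\kappa(z)}<\frac{\Vert z-p\Vert}{1+\Vert p\Vert}
\end{equation}
for $z$ near the sphere. Let $v_0$ be the logarithm of the right hand side, and define on $\Om\setminus E$
$$v(z):=\begin{cases}\max\big\{v_0(z),\ \log(\gamma'|z_1-p_1|)+aw(z)\big\}&\text{ if }\ \Vert z\Vert<\rho;\\ v_0(z)&\text{ if }\ \Vert z\Vert\geq\rho.\end{cases}$$
By \eqref{glue} and $w\leq q_\kappa$, the function $v$ is plurisubharmonic. As $aw\leq1/2$ in $B(0,\rho)\setminus E$, it is negative and has a logarithmic pole at $p$. Hence $v\in\mathcal L_p(\Om\setminus E)$. Since $w$ is plurisubharmonic near $p$, we get
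$$A_{\Om\setminus E}(p;X)\geq\gamma'|X_1|\limsup_{\lambda\to0}e^{aw(p+\lambda X)}=\gamma'|X_1|e^{aw(p)}.$$
It remains to take $p=p_k$.
\end{proof}

Call a set $F\subseteq\Om\setminus E$ \textit{thick} if $w(p)=\limsup_{F\ni q\to p}w(q)$ for every $p\in\Om\setminus E$ and every $w$ plurisubharmonic near $p$. Subsets of full measure are thick.

\begin{lemma}\label{elliptic}
Let $\Om$ be bounded, of diameter $R$. Let $V\subseteq\Om$ be open, $F$ thick and $\delta>0$. Assume that for every $p\in F\cap V$ and every unit vector $\xi$ there is $X$ with
$$A_{\Om\setminus E}(p;X)\leq1\quad\text{and}\quad|\langle X,\xi\rangle|\geq\delta.$$
Then, with $\Lambda=R^2/\delta^2$, every function touching $u^*$ from above at a point of $V$ satisfies
\begin{equation}\label{pucci}
\lambda_1\geq-\Lambda\max\{\lambda_n,0\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\lambda_1<0$ at $z_0\in V$, and let $\kappa>\max\{\lambda_n,0\}/|\lambda_1|$. Lemma \ref{barrier} gives a $\kappa$-barrier $w$ at $z_0$. As $w^*(z_0)=0$ and $F$ is thick, there are $p_k\in F$ with $p_k\to z_0$ and $w(p_k)\to0$. Lemma \ref{key} yields $\sqrt{1+1/\kappa}\leq R/\delta$, so $\kappa\geq1/\Lambda$. Now let $\kappa$ decrease to $\max\{\lambda_n,0\}/|\lambda_1|$.
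\end{proof}

The last lemma is Theorem \ref{DD} with \eqref{pucci} in place of subharmonicity. The idea is the one used in \cite{CLN, DD}. Because $u^*$ is only semicontinuous, we give a full proof.

\begin{lemma}\label{abp}
Let $u$ be upper semicontinuous on an open set $U$, let $N\subset U$ have measure zero, and let $\Lambda\geq0$. Assume that every function touching $u$ from above satisfies \eqref{pucci}, and satisfies $\lambda_1\geq0$ if the point of contact is not in $N$. Then $u$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $u$ from above at the origin and fix $\delta>0$. Let $P$ be the sum of $2\delta\Vert z\Vert^2$ and the second order Taylor polynomial of $\varphi$. Its Levi form $L_P$ is constant. By Lemma \ref{visc}, and since $\delta$ is arbitrary, it suffices to show that $L_P\geq0$.

The function $f:=u-P$ satisfies $f(0)=0$ and $f\leq-\delta\Vert z\Vert^2$ on some closed ball $\overline{B(0,r)}\subset U$. Denote the real scalar product by a dot, and put $\rho:=\delta r/2$. Let $\mathcal G$ be the set of pairs $(a,y)$ such that $\Vert a\Vert\leq\rho$ and $y$ maximizes $f(y)-a\cdot y$ over $\overline{B(0,r)}$. This set is compact, every $a$ with $\Vert a\Vert\leq\rho$ occurs in it, and always $\Vert y\Vert\leq r/2$. Let $\Gamma$ be the compact set of all the points $y$. At each of them $P$ plus an affine function touches $u$ from above. So it is enough to prove that $\Gamma$ has positive measure, for then it contains a point outside $N$.

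For $\eps>0$ consider
$$f_\eps(z):=\max_{\Vert y\Vert\leq r}\Big(f(y)-\frac{\Vert z-y\Vert^2}{2\eps}\Big),\qquad\Gamma_\eps:=\{y-\eps a:\ (a,y)\in\mathcal G\}.$$
The function $f_\eps+\Vert z\Vert^2/(2\eps)$ is convex on $\C^n$. If $(a,y)\in\mathcal G$ and $x=y-\eps a$, then completing the square shows that the maximum defining $f_\eps(x)$ is attained at $y$, and that
\begin{equation}\label{plane}
f_\eps(z)\leq f_\eps(x)+a\cdot(z-x)\quad\text{for all }z.
\end{equation}
In particular $\nabla f_\eps(x)=a$. For two pairs in $\mathcal G$ we have $(a-\tilde a)\cdot(y-\tilde y)\leq0$, whence $\eps\Vert a-\tilde a\Vert\leq\Vert x-\tilde x\Vert$. Thus $\nabla f_\eps$ is Lipschitz on $\Gamma_\eps$ and maps it onto $\overline{B(0,\rho)}$.

By Alexandrov's theorem, at almost every $x\in\Gamma_\eps$ the function $f_\eps$ has a second order expansion, whose real Hessian $H$ is the derivative of this Lipschitz map. By \eqref{plane}, $H\leq0$. Moreover
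$$f(y+h)-f(y)\leq f_\eps(x+h)-f_\eps(x)=a\cdot h+\tfrac12Hh\cdot h+o(\Vert h\Vert^2).$$
Let $L_H\leq0$ be the Levi form of $\frac12Hh\cdot h$. Adding $\eta\Vert h\Vert^2$ to the expansion and letting $\eta\to0$, we see that $L_P+L_H$ satisfies \eqref{pucci}. Its largest eigenvalue is at most $\Vert L_P\Vert$, so all eigenvalues of $L_H$ are at least $-(\Lambda+1)\Vert L_P\Vert$. Since $\operatorname{tr}H=4\operatorname{tr}L_H$ and $H\leq0$, we get $|\det H|\leq C$ with $C$ independent of $\eps$. The area formula now gives
$$\operatorname{vol}B(0,\rho)\leq C\operatorname{vol}\Gamma_\eps.$$
But $\Gamma_\eps$ lies within distance $\eps\rho$ of the compact set $\Gamma$. Letting $\eps\to0$ we obtain $\operatorname{vol}\Gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). If $v\in\mathcal L_p(\Om\setminus E)$, then $v^*$ is plurisubharmonic, and it is negative by the maximum principle. So $v^*\in\mathcal L_p(\Om)$, which gives $g_{\Om\setminus E}\leq g_\Om$. The reverse inequality is trivial.

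(b)$\Rightarrow$(d). The set $D=\Om\setminus E$ is connected, since otherwise $g_D(z,p)=0>g_\Om(z,p)$ for points in different components. Poletsky's formula \cite{P, Ed} states that for any domain $D\subseteq\C^n$
$$g_D(z,p)=\inf\sum_{f(\zeta)=p}\log|\zeta|,$$
where the infimum is over holomorphic maps $f:\D\to D$ with $f(0)=z$, and multiplicities are counted. It remains to note that $g_\Om(z,p)\leq\log(\Vert z-p\Vert/d)$ with $d=\operatorname{dist}(G,\partial\Om)$.

(d)$\Rightarrow$(c). If $v\in\mathcal L_p(\Om\setminus E)$, then $v\circ f$ is a negative subharmonic function with logarithmic poles at the preimages of $p$. Therefore $v(z)\leq\log(C\Vert z-p\Vert)$ for $z,p\in G\setminus E$. Take for $G$ a closed ball around the given point.

(c)$\Rightarrow$(a). Lemma \ref{elliptic} applies with $F=\Om\setminus E$ and $X=\xi/C$. Hence near each point of $E\cap U$ the function $u^*$ satisfies the assumptions of Lemma \ref{abp} with $N=E$.
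\end{proof}

\begin{corollary}\label{discs}
Let $E$ be a closed set of measure zero in a bounded domain $\Om$, and let $F$ be thick. Assume that each point of $E$ has a neighborhood $V$ and a constant $c>0$ with the following property. For every $p\in F\cap V$ there are holomorphic maps $f_1,\dots,f_n:\D\to\Om$ such that $f_j(0)=p$, the sets $f_j^{-1}(E)$ are polar, and
$$|\det(f_1'(0),\dots,f_n'(0))|\geq c.$$
Then $E$ is removable.
\end{corollary}

\begin{proof}
A closed polar set does not change the Green function of $\D$, so $A_{\Om\setminus E}(p;f_j'(0))\leq1$. Also $\Vert f_j'(0)\Vert\leq R:=\operatorname{diam}\Om$. By Hadamard's inequality, for each unit vector $\xi$ some $j$ satisfies $|\langle f_j'(0),\xi\rangle|\geq c/(nR^{n-1})$. Apply Lemmas \ref{elliptic} and \ref{abp}.
\end{proof}

The discs need not be linear, nor depend on $p$ in any regular way. Already for discs parallel to the axes the corollary contains Lelong's theorem, as almost all such discs meet a polar set in a polar set.

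\section{Products of planar sets}
For the facts on thinness and potentials used here we refer to \cite{AG}.

\begin{theorem}\label{prod}
Let $K_1,\dots,K_n\subset\C$ be non-empty compact sets, at least one of them nowhere dense. Then $E=K_1\times\dots\times K_n$ is removable if and only if either some $K_j$ is polar, or there are $j\neq k$ such that $K_j$ has zero area and $\C\setminus K_k$ is not thin at any point.
\end{theorem}

\begin{proof}
If a factor is polar, then $E$ is pluripolar and hence removable. In the second case let $F:=\{z_j\notin K_j,\ z_k\notin K_k\}$. Approximating first in $z_j$ and then in $z_k$ shows that $F$ is thick. The lines parallel to the axes through a point of $F$ miss $E$, so Corollary \ref{discs} applies in a large ball.

If neither condition holds, we are in one of two cases.

\textit{All factors have positive area.} The Hermitian form
$$Q(z):=(n-\tfrac12)\Vert z\Vert^2-|z_1+\dots+z_n|^2$$
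has a negative eigenvalue, but it is positive definite on each coordinate hyperplane. Thus $Q+C|z_j|^2\geq0$ for all $j$ if $C$ is large. Put
$$a_j(t):=|t|^2-\frac2\pi\int_{K_j}\log|t-s|\,dA(s),\qquad u(z):=Q(z)+C\sum_ja_j(z_j).$$
Then $u$ is continuous and $\partial^2a_j/\partial t\partial\bar t$ is the indicator function of $\C\setminus K_j$. So the distributional Levi form of $u$ is a bounded function which is non-negative off $E$ and equals $Q$ on $E$. As $E$ has positive measure, $u$ is not plurisubharmonic.

\textit{One factor, say $K_1$, is non-polar and of zero area, and for each $k\geq2$ the set $\C\setminus K_k$ is thin at some $b_k\in K_k$.} The set $K_1$ carries a non-zero positive measure with a continuous logarithmic potential $\psi$. Fix a disc $\Delta_1$ meeting its support, and normalize so that $|\psi|\leq1$ there. By thinness there are discs $\Delta_k\ni b_k$ and subharmonic functions $\psi_k\leq1$ on $\Delta_k$ with $\psi_k(b_k)=0$ and $\psi_k\leq-n-1$ off $K_k$. On $\Delta_1\times\dots\times\Delta_n$ let
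$$u(z):=\max\Big\{-\psi(z_1)+\sum_{k\geq2}\psi_k(z_k),\ -2\Big\}.$$
This function is plurisubharmonic where $z_1\notin K_1$, and equals $-2$ where $z_k\notin K_k$ for some $k\geq2$. Hence it is plurisubharmonic off $E$. But $u^*(\cdot,b_2,\dots,b_n)=-\psi$, which is not subharmonic.
\end{proof}

\begin{remark}
In the first case $\operatorname{tr}Q>0$, so $u$ is subharmonic. Thus Theorem \ref{DD} holds for a product set exactly when that set has measure zero. For convex functions, the non-removability of products of Cantor sets of positive measure was found by Pokorn\'y and Rmoutil \cite{PR}.
\end{remark}

\section{Proofs of the criteria in the ball}
We take $B$ to be the unit ball. Its automorphisms act transitively and preserve $g_B$, $A_B$ and complex lines.

\begin{proof}[Proof of Theorem \ref{general}]
The proof of (a)$\Rightarrow$(b) did not use the measure of $E$, and $g_{B\setminus E}=g_B$ gives $M\equiv1$.

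Conversely, if $M$ is finite on $E$, then Lemma \ref{elliptic} shows that $u^*$ satisfies \eqref{pucci} near each point of $E\cap U$. Suppose that a function with $\lambda_1<0$ touches $u^*$ from above at $z_0$. Then $z_0\in E$. Move $z_0$ to the origin by an automorphism. By Lemma \ref{barrier} there is a $\kappa$-barrier at the origin in some direction $\xi$. Since $A_B(p;\xi)\to1$ as $p\to0$, Lemma \ref{key} with $R=1$ gives
$$M(z_0)\geq\sqrt{1+1/\kappa}>1.$$
So Lemma \ref{abp} applies with $N=\{z\in E:\ M(z)>1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
Necessity is part of Theorem \ref{main}. For sufficiency let $\Pi$ be the complex hyperplane through $p_1,\dots,p_n$, and let $\varphi$ touch $u^*$ from above at $z_0\notin\Pi$. We claim that
\begin{equation}\label{radial}
L(z_0-p_j)\geq0,\qquad j=1,\dots,n.
\end{equation}
To see this we may assume that $p_j=0$ and $z_0=(t,0)$ with $0<t<1$, so that $g_B(z,p_j)=\log\Vert z\Vert$. If the claim fails, there is a $\kappa$-barrier $w$ at $z_0$ in the direction $(1,0,\dots,0)$. For small $\rho$ put
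$$s(z):=\log|z_1|+\frac{w(z)+\rho^2/2}{4(\kappa+1)}.$$
On the sphere $\Vert z-z_0\Vert=\rho$ we have $q_\kappa(z-z_0)=-\rho^2+(\kappa+1)\Vert z'\Vert^2$, while $\log\Vert z\Vert\geq\log|z_1|+\Vert z'\Vert^2/4$ in $B$. Hence $s<\log\Vert z\Vert$ near this sphere. The function equal to $\max\{s,\log\Vert z\Vert\}$ inside the sphere and to $\log\Vert z\Vert$ outside it therefore belongs to $\mathcal L_0(B\setminus E)$, if $\rho$ is small. As $w^*(z_0)=0$, it exceeds $\log\Vert z\Vert$ at some points near $z_0$. This contradiction proves \eqref{radial}.

The vectors $z_0-p_j$ form a basis, so summing \eqref{radial} gives $\operatorname{tr}(aL)\geq0$ for a positive definite matrix $a$ depending continuously on $z_0$. This implies \eqref{pucci} with $\Lambda$ locally bounded off $\Pi$. By Lemma \ref{abp}, $u^*$ is plurisubharmonic on $U\setminus\Pi$. Hyperplanes are removable, and the upper limit defining $u^*$ does not change if $\Pi$ is omitted. So $u^*$ is plurisubharmonic on $U$.

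Finally, any $n-1$ points $p_j$ lie in a subspace $\{\ell_1=\ell_2=0\}$, where $\ell_1,\ell_2$ are affine functions with independent differentials. Use $\ell_1/\ell_2$ as the first coordinate on a small open subset of $B\setminus\{\ell_2=0\}$. In these coordinates let $E$ be the product of a closed polydisc with a non-polar compact set $K_1$ of zero area, taken as the first factor. By Theorem \ref{prod}, $E$ is not removable. Yet $\ell_1/\ell_2$ is constant along lines through $p_j$, so for almost every $z$ the line through $p_j$ and $z$ misses $E$. The Schwarz lemma on these lines shows that each $v\in\mathcal L_{p_j}(B\setminus E)$ satisfies $v\leq g_B(\cdot,p_j)$ almost everywhere, and hence everywhere on $B\setminus E$.
\end{proof}

\section{Removability and size}
A \textit{rational hyperplane} is a set $\{\re\ell=q\}$, where $\ell\neq0$ is a complex linear form with coefficients in $\mathbb Q[i]$ and $q\in\mathbb Q$. A \textit{rational box} is a product of compact real intervals with rational endpoints.

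\begin{proof}[Proof of Theorem \ref{size}\,{\rm(i)}]
The assumption says that $E$ misses every rational hyperplane. Let $u$ be any plurisubharmonic function on $U\setminus E$, and let $T\subset U$ be a rational box. Then $\partial T$ misses $E$, so $m:=\max_{\partial T}u<\infty$. Given $p\in\operatorname{int}T\setminus E$, choose a rational box $T'\subset T\setminus E$ around $p$, and $q\in\partial T'$ with $u(p)\leq u(q)$. The point $q$ lies in a rational hyperplane. As $n\geq2$, this hyperplane contains a complex line through $q$, and the maximum principle on that line gives $u(q)\leq m$. Thus $u$ is bounded above near each point of $U$.

Next we show that $u^*$ is subharmonic on lines parallel to any non-zero $X\in\mathbb Q[i]^n$. A linear change of coordinates over $\mathbb Q[i]$ makes $X=(1,0,\dots,0)$. Let $\overline\Delta\times\{b'\}\subset U$ be a closed disc, and let $h(z_1)$ be a polynomial with $u^*<\re h$ on $\partial\Delta\times\{b'\}$. The same inequality holds on $\partial\Delta\times W$ for a small neighborhood $W$ of $b'$. Given $p\in(\Delta\times W)\setminus E$, choose a rational box $T'\subset W$ around $p'$ such that $\{p_1\}\times T'$ misses $E$. Choose $q'\in\partial T'$ with $u(p)\leq u(p_1,q')$. The line $\C\times\{q'\}$ misses $E$, so $u(p_1,q')\leq\re h(p_1)$. It follows that $u^*\leq\re h$ on $\Delta\times\{b'\}$, as required.

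Consequently every function touching $u^*$ from above has $L(X)\geq0$ for a dense set of vectors $X$, and Lemma \ref{visc} applies. Any plurisubharmonic extension of $u$ equals $u^*$, by the maximum principle on small rational boxes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}\,{\rm(ii)}]
Enlarging the balls slightly, we may assume that their interiors cover $E$ and that each of them meets $E$.

Let $u$ be plurisubharmonic on $\Om\setminus E$, and let $G\Subset\Om$ be an open neighborhood of $E$. Take a covering contained in $G$, and let $Y$ be $\overline G$ with the open balls deleted. Each point of $Y\setminus\partial G$ is the center of a linear disc contained in $Y$; on one of the spheres take a complex tangent disc. So for $\eta>0$ the function $u+\eta\Vert z\Vert^2$ attains its maximum over $Y$ on $\partial G$. Letting $\eta\to0$ and shrinking the balls, we find that $u$ is bounded above on $G\setminus E$.

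It remains to prove removability, and after truncation we may assume that $u$ is bounded on $U\setminus E$. Modify $\Vert z\Vert^2$ in each ball $B(c,r)$ of the covering to
$$\phi(z):=\Vert z\Vert^2-\Vert z-c\Vert^2+\theta(\Vert z-c\Vert^2).$$
Here $\theta$ is smooth, convex and non-decreasing, $\theta(t)=t$ near $t=r^2$, and $\theta$ is constant on so long an interval that $\phi$ is pluriharmonic near $E$. Put $\beta:=i\partial\overline\partial\Vert z\Vert^2$. The closed positive form $S:=(i\partial\overline\partial\phi)^{n-1}$ vanishes near $E$ and equals $\beta^{n-1}$ outside the balls. By Stokes' theorem $S\wedge\beta$ and $\beta^n$ have the same integral over each ball. Hence $S\to\beta^{n-1}$ in $L^1$ as the total volume tends to zero. For every non-negative $\chi\in C_c^\infty(U)$ we have
$$\int u\,i\partial\overline\partial\chi\wedge S=\int u\,i\partial\overline\partial(\chi S)\geq0,$$
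and in the limit $\Delta u\geq0$ on $U$. Thus $u^*$ is subharmonic, and Theorem \ref{DD} completes the proof.
\end{proof}

For (iii) we repeatedly cut the singular set into small pieces lying over disjoint discs of the $z_1$-axis. If $u$ is smooth on $\C^n$, let $N(u)$ be the set where its Levi form is not positive definite. Call $u$ \textit{admissible} if $N(u)$ is compact and the Levi form in the variables $z'$ is positive definite everywhere. A \textit{plate} is the product of a disc in $\C$ and a ball in $\C^{n-1}$, both open.

\begin{lemma}\label{cut}
Let $u$ be admissible, let $W\supset N(u)$ be bounded and open, and let $\eps>0$. There is an admissible $\tilde u$ with $|\tilde u-u|\leq\eps$ and $\tilde u=u$ outside $W$, such that $N(\tilde u)$ is covered by finitely many plates with these properties. Their closures lie in $W$, have diameter at most $\eps$, have pairwise disjoint projections to the $z_1$-axis, and can together be covered by cubes $T_\nu$ with $\sum(\operatorname{diam}T_\nu)^{2n-2+\eps}\leq\eps$.
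\end{lemma}

\begin{proof}
By compactness there are $\delta,C>0$ such that $u-\delta\Vert z\Vert^2+C|z_1|^2$ is strictly plurisubharmonic on $W$. Take $\rho>0$ small and points $c_1,\dots,c_m$ such that the balls $B(c_j,\rho)$ cover $N(u)$ and $B(c_j,10\rho)\subset W$.

For small $s>0$ put $\sigma:=e^{-1/s}$. Let $\psi$ be a smooth $\mathbb Z[i]$-periodic function on $\C$ with mean value $1$ and $0\leq\psi=O(\sigma^{-2})$, supported in the discs of radius $\sigma$ around the lattice points. Convolution with the Green function of the torus gives a smooth periodic $b$ with $b_{t\bar t}=C(1-\psi)$ and $b=O(\log(1/\sigma))$. The functions $a_j(t):=s^2b(t/s-j/m)$ are $O(s)$. They satisfy $(a_j)_{t\bar t}=C$ outside the family $\mathcal D_j$ of discs of radius $r:=2s\sigma$ centered at the points of $s(\mathbb Z[i]+j/m)$. For small $s$ we have $|a_j|\leq\delta\rho^2$, and all the discs of all these families have disjoint closures. Put
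$$u_j(z):=u(z)+a_j(z_1)+4\delta\rho^2-\delta\Vert z-c_j\Vert^2.$$
Then $u_j\geq u+2\delta\rho^2$ on $B(c_j,\rho)$, $u_j\leq u-4\delta\rho^2$ off $B(c_j,3\rho)$, and $u_j\leq u+5\delta\rho^2$ everywhere.

Let $\tilde u$ be the regularized maximum of $u,u_1,\dots,u_m$ with parameter $\tau=\delta\rho^2/2$ (\cite{De}, Lemma I.5.18). It is smooth and exceeds the maximum by at most $\tau$. Entries lying more than $2\tau$ below the maximum may be omitted, and the Levi form of $\tilde u$ dominates a convex combination of the Levi forms of the remaining entries. Now $u$ is omitted on $N(u)$, and $u_j$ is omitted off $B(c_j,3\rho)$. It follows that $\tilde u$ is admissible, equals $u$ outside $W$, and satisfies $|\tilde u-u|\leq6\delta\rho^2$. Moreover $N(\tilde u)$ is covered by those plates $\Delta\times B(c_j',3\rho)$, $\Delta\in\mathcal D_j$, which meet $B(c_j,3\rho)$.

There are $O(s^{-2})$ such plates, and the closure of each is covered by $O(r^{2-2n})$ cubes of side $r$. The sum in the statement is thus $O(s^{-2}r^\eps)$, which tends to zero with $s$. Choosing first $\rho$ and then $s$ small enough gives all the assertions.
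\end{proof}

\begin{proof}[Proof of Theorem \ref{size}\,{\rm(iii)}]
Start with $u_0(z):=\Vert z\Vert^2-2|z_1|^2\chi_1(z_1/s)\chi_2(z')$, where $\chi_1,\chi_2$ are cut-off functions equal to $1$ near the origin. For small $s$ this function is admissible, and it is not plurisubharmonic. So there is $\eta\in(0,1)$ such that no function within uniform distance $\eta$ of $u_0$ is plurisubharmonic.

Let $W_0$ be a ball containing $N(u_0)$. Apply Lemma \ref{cut} to $u_{k-1}$ and $W_{k-1}$ with $\eps=2^{-k}\eta$, and call the resulting function $u_k$ and the union of the plates $W_k$. The uniform limit $u=\lim u_k$ is continuous and not plurisubharmonic. It equals $u_k$ outside $W_k$, so it is plurisubharmonic off $E:=\bigcap\overline{W_k}$.

A connected subset of $E$, or a subset on which $z_1$ is constant, lies in a single plate at every stage and hence has at most one point. The coverings by cubes give $\dim E\leq2n-2$. Equality holds by Shiffman's theorem, since $E$ is not removable.
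\end{proof}

\begin{remark}
Part (ii) applies to self-similar sets of dimension arbitrarily close to $2n$: fill almost all of a ball with finitely many small disjoint balls, and iterate. By (iii), the balls cannot be replaced by disjoint convex sets.
\end{remark}

\begin{remark}
The almost everywhere condition in Theorem \ref{general} cannot be dropped. In $\C^2$ let $Q:=|z_2|^2-|z_1|^2$, and enumerate the rational hyperplanes $\{\re\ell_j=q_j\}$ for which $Q$ is positive definite on $\ker\ell_j$. Choose $C_j>0$ with $Q+C_j|\ell_j|^2\geq0$. Let $a_j$ be the $C^1$ convex function with $a_j(q_j)=a_j'(q_j)=0$ whose second derivative is $4C_j$ on an open interval $I_j\ni q_j$ and zero elsewhere. If the intervals are short enough, then $E:=B\setminus\bigcup\{\re\ell_j\in I_j\}$ has positive measure, and $Q+\sum a_j(\re\ell_j)$ is continuous with an integrable Levi form. This form is non-negative off $E$ and equals $Q$ on $E$, so $E$ is not removable.

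On the other hand, let $v\in\mathcal L_p(B\setminus E)$. The second step in the proof of Theorem \ref{size}\,(i) shows that $v^*$ is subharmonic in all rational directions $X$ with $|X_1|<|X_2|$. By mollification the same holds whenever $|X_1|\leq|X_2|$. Apply the Schwarz lemma on such lines through $p$, and then the maximum principle on the lines $z_1=\mathrm{const}$. This gives $v(z)\leq\log\big(\sqrt2\,\Vert z-p\Vert/(1-\Vert p\Vert)\big)$ near $p$, so $M$ is finite everywhere.
\end{remark}

\begin{remark}
Theorems \ref{main}, \ref{general} and \ref{poles} concern functions bounded above near $E$. This restriction is needed, since a complex hypersurface $\{h=0\}$ satisfies all our criteria while $-\log|h|$ does not extend. Theorem \ref{size} gives two situations in which the bound is automatic. We do not characterize all the sets for which this happens.
\end{remark}

\end{document}
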